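\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\mub}{mub}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathbb N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{frontmatter}
\title{On Maximal Ideal Spaces of Uncountable Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In 1976, R. Wiegand and S. Wiegand characterized the maximal ideal spaces of countable Noetherian rings, leaving open whether their characterization survives when countability is dropped. We show that it does for spaces of dimension at most two, and that it fails in every higher dimension. The positive result holds more generally whenever each point lies on only countably many irreducible closed sets of dimension at least two. The counterexample comes from a new restriction on the spectrum of a Noetherian local ring: every dense set of nonzero prime ideals in a local domain has an infinite subset all of whose infinite subsets are dense.
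\end{abstract}
\begin{keyword}
Noetherian spectra \sep maximal ideal space \sep $j$-spectrum
\end{keyword}
\end{frontmatter}

\section{Introduction}

Which topological spaces occur as the space $\Max R$ of maximal ideals of a commutative Noetherian ring $R$? This question is a companion to Kaplansky's problem on the poset $\Spec R$, and it amounts to asking for the possible $j$-spectra of Noetherian rings. For arbitrary commutative rings, M. Hochster \cite{HOC} showed that one gets exactly the quasi-compact $T_1$ spaces. The Noetherian hypothesis imposes two visible restrictions. The closed subsets of $\Max R$ satisfy the descending chain condition, and a chain of irreducible closed sets through a point $M$ has length at most $\height M$. Accordingly, we call a nonempty Noetherian $T_1$ space $X$ a \textit{$W$-space} if, for each $x\in X$, the chains of irreducible closed sets containing $x$ have bounded length.

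R. Wiegand and S. Wiegand \cite{WW} proved that the maximal ideal spaces of nonzero countable Noetherian rings are precisely the $W$-spaces with countably many closed sets. Their survey \cite{SURVEY} records as open whether the theorem remains true without the countability assumptions, that is, whether every $W$-space is the maximal ideal space of a Noetherian ring. Posets of arbitrary cardinality have since been realized as Noetherian spectra by C. Colbert \cite{COL}, for many two-dimensional posets with finitely many height two nodes, and by X. Li \cite{LI}, in dimension at most one. These results cover the one-dimensional $W$-spaces. They do not reach a $W$-space of dimension two, which always has infinitely many points of codimension two.

We settle the question in every dimension. Our main results are the following.

\begin{thm}\label{MT}
Let $X$ be a $W$-space in which each point lies on only countably many irreducible closed sets of dimension at least two. Then $X$ is homeomorphic to $\Max R$ for some regular Noetherian domain $R$. In particular, every nonempty Noetherian $T_1$ space of dimension at most two is the maximal ideal space of a Noetherian ring.
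\end{thm}

\begin{thm}\label{CE}
For every integer $d\ge 3$ there is a $W$-space of dimension $d$, with countably many points, that is not homeomorphic to $\Max R$, or to any other subspace of $\Spec R$, for any Noetherian ring $R$.
\end{thm}

Theorem \ref{MT} places no restriction on the number of points, on the number of curves through a point, or on the dimension of $X$, which may be infinite. Thus countability is needed only locally and only from surfaces upward, and Theorem \ref{CE} shows that there it cannot be discarded. The obstruction behind Theorem \ref{CE} is a general property of local rings. It can be read off from the poset of prime ideals, so it is also a necessary condition in Kaplansky's problem.

\begin{thm}\label{SEQ}
Let $R$ be a Noetherian local ring, and let $P$ be a prime ideal that is the intersection of a nonempty set $\mathcal P$ of prime ideals properly containing $P$. Then there is an infinite subset $\mathcal P'\subseteq\mathcal P$ such that each element of $R\setminus P$ lies in only finitely many members of $\mathcal P'$.
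\end{thm}

Our approach to Theorem \ref{MT} grows out of the construction in \cite{COL}. There, an element $y$ is split as $z\cdot(y/z)$ with $z$ a new indeterminate. One treats $y/z$ as a variable at one maximal ideal and $z$ as a variable at the others, and then intersects the resulting localizations inside their common quotient ring. The effect is to remove a prime ideal from an intersection of maximal ideals. We use the same exchange of variables for the opposite purpose. A splitting with two terms, $t=ar+bs$, puts an indeterminate $t$ \textit{into} the maximal ideal $(r,s)$ without raising its height, and it is invisible at all other maximal ideals. It can therefore be performed at once for every point on every curve of $X$.

In section \ref{embedding}, we represent the closed sets of dimension at least two by prime ideals in a polynomial ring. In section \ref{splitting}, we add the curves and the points by splitting. Section \ref{dense} is independent of these two and proves Theorem \ref{SEQ}. In section \ref{proofs}, we show that the ring we have built is Noetherian, and we construct the counterexample from a maximal almost disjoint family.

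\section{Acknowledgements}

Several ideas used here are borrowed. The exchange of variables is taken from \cite{COL}, which builds on work of R. Heitmann \cite{HEI} and S. Wiegand \cite{SPE}. Lemma \ref{countable} is a form of the countable theorem of \cite{WW}; we prove it because we need an additional finiteness property. Lemma \ref{nagata} adapts a standard construction of M. Nagata \cite{NAG}, Lemma \ref{generic} is the familiar method of generic linear combinations, and Lemma \ref{davies} is a decomposition due to R. O. Davies \cite{DAV}. The rank argument in Lemma \ref{complete} is modeled on ultrafilter proofs in infinite Ramsey theory, and it was suggested by the theorem of A. Mathias \cite{MAT} that no infinite maximal almost disjoint family is analytic. The use of such families to rule out convergent sequences is classical in general topology; see \cite{FRA}.

\section{Basic Definitions and Notation}\label{basics}

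Every ring below is commutative and has an identity. We fix a countable algebraically closed field $k$, and we write $\N=\{1,2,\ldots\}$. Finite sets are considered countable. The dimension of a space is the supremum of the lengths of its chains of irreducible closed sets. A \textit{curve} is an irreducible closed set of dimension one. In a Noetherian $T_1$ space, the irreducible closed sets of dimension zero are the points, so two distinct curves have finite intersection.

For a node $u$ of a poset $U$, put $L(u)=\{v\in U: v\le u\}$, and let $\height u$ be the supremum of the lengths of chains in $L(u)$. The set of minimal upper bounds of $u$ and $v$ is denoted $\mub\{u,v\}$.

\begin{defn}
A poset $U$ is a $W$-poset if the following hold:
\begin{enumerate}
\item[1] $U$ has a least node $0$ and satisfies the ascending chain condition;
\item[2] every node has finite height; and
\item[3] $\mub\{u,v\}$ is finite for all $u,v\in U$.
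\end{enumerate}
A subset $F\subseteq U$ is mub-closed if $0\in F$ and $\mub\{u,v\}\subseteq F$ for all $u,v\in F$. The smallest mub-closed set containing a set $E$ is denoted $\langle E\rangle$.
\end{defn}

By item 2, every common upper bound of $u$ and $v$ lies above a node of $\mub\{u,v\}$. It follows that a mub-closed subset is itself a $W$-poset, with the same minimal upper bounds.

If $X$ is a $W$-space, let $U_X$ consist of $X$ and its irreducible closed subsets, ordered by reverse inclusion. This is a $W$-poset with least node $X$. For $u,v\ne X$, the set $\mub\{u,v\}$ consists of the irreducible components of $u\cap v$.

\begin{lem}\label{closure}
Let $U$ be a $W$-poset, and let $u\in U$.
\begin{enumerate}
\item[1] If $F$ is mub-closed, then $F\cap L(u)$ has a largest node, which we denote $\pi_F(u)$.
\item[2] If $E$ is finite (resp. countable), then so is $\langle E\rangle$.
\item[3] For every $E\subseteq U$, we have $\langle E\rangle\cap L(u)\subseteq\langle E\cap L(u)\rangle$.
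\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1:} Each node of $F\cap L(u)$ lies below a maximal one. If $v$ and $w$ are both maximal, then some node of $\mub\{v,w\}$ lies in $F\cap L(u)$, and hence $v=w$.

\textbf{Item 2:} Put $E_0=E\cup\{0\}$ and $E_{n+1}=\bigcup_{v,w\in E_n}\mub\{v,w\}$. These sets increase, and their union is $\langle E\rangle$. The countable case is now clear. If $E$ is finite, so is each $E_n$. For $n\ge1$, each node of $E_{n+1}\setminus E_n$ strictly exceeds a node of $E_n\setminus E_{n-1}$. If the sets $E_n$ did not stabilize, K\"onig's lemma would give an infinite strictly ascending chain.

\textbf{Item 3:} If a node of $\mub\{v,w\}$ lies in $L(u)$, then so do $v$ and $w$. Hence $E_n\cap L(u)\subseteq\langle E\cap L(u)\rangle$ by induction on $n$.
\end{proof}

We will need some standard facts about polynomial rings in arbitrarily many variables.

\begin{lem}\label{poly}
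Let $V$ be a set of indeterminates, let $P$ be a prime ideal of $k[V]$, and let $\Sigma\subseteq V$.
\begin{enumerate}
\item[1] If $\height P$ is finite, then $P$ is finitely generated. If $P$ is finitely generated, then $k[V]_P$ is a regular Noetherian local ring.
\item[2] We have $k[V]_P\cap k(\Sigma)=k[\Sigma]_{P\cap k[\Sigma]}$.
\item[3] Suppose $V$ is the disjoint union of sets $V_\alpha$, and $Q_\alpha$ is a prime ideal of $k[V_\alpha]$ for each $\alpha$. Then $Q=\sum_\alpha Q_\alpha k[V]$ is prime, and $Q\cap k[\Sigma]$ is generated by the ideals $Q_\alpha\cap k[\Sigma\cap V_\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1:} The ideals $(P\cap k[V'])k[V]$, for finite $V'\subseteq V$, form a directed family of prime ideals with union $P$. If $\height P$ is finite, one of them equals $P$. If $P$ is generated by elements of $k[V']$ with $V'$ finite, then $k[V]_P$ is a localization of $k(V\setminus V')[V']$.

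\textbf{Item 2:} The ring $k[V]_P$ is faithfully flat over $D=k[\Sigma]_{P\cap k[\Sigma]}$. So if $g,h\in D$ and $g/h\in k[V]_P$, then $g\in hk[V]_P\cap D=hD$.

\textbf{Item 3:} We have $k[V]/Q=\bigotimes_\alpha k[V_\alpha]/Q_\alpha$. A tensor product of domains over an algebraically closed field is a domain, and a tensor product of injective $k$-algebra maps is injective.
\end{proof}

\begin{lem}\label{nagata}
Let $B=B_0[z]$ be a polynomial ring over a ring $B_0$. Let $X$ be a nonempty Noetherian $T_1$ subspace of $\Spec B$ whose members are all extended from $B_0$, and put $S=B\setminus\bigcup_{\fp\in X}\fp$. Then $\fp\mapsto S^{-1}\fp$ is a homeomorphism from $X$ onto $\Max S^{-1}B$.
\end{lem}

\begin{proof}
Let $I$ be an ideal of $B$ disjoint from $S$. Given $f_1,\ldots,f_n\in I$, choose $N$ larger than all of their degrees. The element $\sum_i z^{iN}f_i$ lies in some $\fp\in X$. Since $\fp$ is extended, it contains all coefficients of this element, and so it contains each $f_i$. As $X$ is quasi-compact, some $\fp\in X$ contains $I$. The members of $X$ are pairwise incomparable because $X$ is $T_1$. Thus they give exactly the maximal ideals of $S^{-1}B$. Finally, $\Spec S^{-1}B\to\Spec B$ is a homeomorphism onto its image.
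\end{proof}

\section{Embedding $W$-posets into polynomial spectra}\label{embedding}

\begin{defn}\label{model}
A model of a $W$-poset $U$ consists of a set $T$ of indeterminates and finitely generated prime ideals $P_u$ of $k[T]$, for $u\in U$, such that the following hold:
\begin{enumerate}
\item[1] $P_0=0$, and $P_u\subseteq P_v$ if and only if $u\le v$.
\item[2] For every finite $T'\subseteq T$ there is a finite set $F\subseteq U$ such that $P_u\cap k[T']\subseteq P_v$ whenever $F\cap L(u)\subseteq L(v)$.
\end{enumerate}
\end{defn}

The second condition says that finitely many variables can detect only finitely many nodes. It is what will allow us to combine many models at once. We begin with the step that produces a single new prime ideal.

\begin{lem}\label{generic}
Let $D$ be a polynomial ring over $k$ in finitely many variables. Let $Q\subseteq I$ be ideals of $D$, with $Q$ prime, such that every prime ideal containing $I$ has height at least $\height Q+2$. (We allow $I=D$.) Then there are a finite set $Y$ of new indeterminates and a prime ideal $Q'$ of $D[Y]$ such that:
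\begin{enumerate}
\item[1] $Q'\cap D=Q$ and $\height Q'=\height Q+1$; and
\item[2] for a prime ideal $P$ of $D$, we have $Q'\subseteq PD[Y]$ if and only if $I\subseteq P$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I=(a_1,\ldots,a_m)$, and put $Y=\{y_1,\ldots,y_m\}$ and $g=\sum a_iy_i$. Use bars for reduction modulo $Q$. Since $I\not\subseteq Q$, the linear form $\bar g$ is nonzero.

Let $\fq$ be a prime ideal of $\bar D[Y]$ minimal over $\bar g$. It has height one, so $\fq\cap\bar D$ has height at most one. Every prime ideal of $\bar D$ containing $\bar I$ has height at least two, and hence $\bar a_i\notin\fq$ for some $i$. The ring $\bar D[Y][1/\bar a_i]/(\bar g)$ is a polynomial ring over $\bar D[1/\bar a_i]$, and therefore $\fq\cap\bar D=0$. It follows that $\fq$ is the contraction of the prime ideal generated by $\bar g$ in $K[Y]$, where $K$ is the fraction field of $\bar D$. In particular, $\fq$ is unique.

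Thus $Q'=\sqrt{(Q,g)D[Y]}$ is prime and satisfies item 1. It lies in $PD[Y]$ exactly when $P$ contains $Q$ and every $a_i$, which gives item 2.
\end{proof}

\begin{lem}\label{countable}
Every countable $W$-poset $U$ has a model with $T$ countable.
\end{lem}

\begin{proof}
By Lemma \ref{closure}, $U$ is the union of an increasing sequence of finite mub-closed sets beginning with $\{0\}$. If $F\subsetneq F'$ are finite and mub-closed, and $u$ is maximal in $F'\setminus F$, then $F\cup\{u\}$ is mub-closed. We may therefore list the nodes of $U$ as $u_0=0,u_1,\ldots$ in such a way that each $F_n=\{u_0,\ldots,u_n\}$ is mub-closed.

We construct finite sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ and prime ideals $P_{u_n}$ of $k[T_n]$. We use the same symbol for a prime ideal and for its extensions to larger polynomial rings. At stage $n$ we require that $\height P_u=\height u$ for all $u\in F_n$, and that item 1 of Definition \ref{model} hold on $F_n$. Start with $P_0=0$.

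Let $n\ge 1$, and put $u=u_n$ and $v=\pi_{F_{n-1}}(u)$. Let $I\subseteq k[T_{n-1}]$ be the intersection of the ideals $P_w$ with $w\in F_{n-1}$ and $w>u$; if there are none, $I$ is the unit ideal. Then $P_v\subseteq I$, and every prime ideal containing $I$ has height at least $\height u+1$.

Starting from $Q=P_v$, apply Lemma \ref{generic} a total of $\height u-\height v\ge1$ times, always with the extension of $I$. This is legitimate: at each application $\height Q\le\height u-1$, and item 2 of that lemma keeps the new prime ideal inside the extension of $I$. We obtain a finite set $T_n$ and a prime ideal $P_u$ of height $\height u$ such that
\begin{equation}\label{contract}
P_u\cap k[T_{n-1}]=P_v.
\end{equation}
Let $w\in F_{n-1}$. Then $P_u\subseteq P_w$ if and only if $I\subseteq P_w$, which happens if and only if $u<w$. By \eqref{contract}, $P_w\subseteq P_u$ if and only if $w\le v$, which happens if and only if $w<u$. This completes the induction. Put $T=\bigcup_n T_n$.

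It remains to check item 2 of Definition \ref{model}. Choose $n$ with $T'\subseteq T_n$, and put $F=F_n$. We claim that $P_u\cap k[T_n]\subseteq P_{\pi_F(u)}$ for all $u=u_m$. This is trivial if $m\le n$. If $m>n$, then $v=\pi_{F_{m-1}}(u)$ has smaller index than $u$ and satisfies $\pi_F(v)=\pi_F(u)$, so the claim follows from \eqref{contract} by induction on $m$. Now if $F\cap L(u)\subseteq L(u')$, then $\pi_F(u)\le u'$, and hence $P_u\cap k[T']\subseteq P_{u'}$.
\end{proof}

Next, let $U$ be a $W$-poset in which every $L(u)$ is countable. Call $N\subseteq U$ \textit{full} if it is mub-closed and contains $L(u)$ for each $u\in N$. The smallest full set containing a set $E$ has cardinality at most $|E|+\aleph_0$, and the union of a nonempty chain of full sets is full.

\begin{lem}\label{davies}
Every full set $N$ is the union of a well-ordered sequence $(N_\alpha)$ of countable full sets such that, for each $\alpha$, the set $\bigcup_{\beta<\alpha}N_\beta$ is a union of finitely many full sets.
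\end{lem}

\begin{proof}
We induct on $\kappa=|N|$. If $N$ is countable, a sequence with one term will do. Otherwise write $N=\{v_\xi:\xi<\kappa\}$, and let $N^\xi$ be the smallest full set containing $\{v_\eta:\eta\le\xi\}$. Then $|N^\xi|<\kappa$, so $N^\xi$ has a sequence of the required kind. Concatenate these sequences in order of $\xi$. The terms preceding a given term of the $\xi$-th sequence have as their union the set $\bigcup_{\eta<\xi}N^\eta$, which is full or empty, together with finitely many full subsets of $N^\xi$.
\end{proof}

\begin{thm}\label{locallycountable}
If $U$ is a $W$-poset in which every $L(u)$ is countable, then $U$ has a model.
\end{thm}

\begin{proof}
Apply Lemma \ref{davies} to $N=U$, and put
$$E_\alpha=N_\alpha\setminus\Big(\{0\}\cup\bigcup_{\beta<\alpha}N_\beta\Big),\qquad U_\alpha=E_\alpha\cup\{0\}.$$
The sets $E_\alpha$ are disjoint and cover $U\setminus\{0\}$. Each $U_\alpha$ is mub-closed, because $N_\alpha$ is mub-closed and no earlier $N_\beta$ contains a node lying above a node of $E_\alpha$. Write $\pi_\alpha$ for $\pi_{U_\alpha}$.

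We claim that each $L(u)$ meets only finitely many of the sets $E_\beta$. This is clear for $u=0$. For $u\in E_\alpha$, we induct on $\alpha$. Write $\bigcup_{\beta<\alpha}N_\beta=N'_1\cup\cdots\cup N'_r$ with each $N'_i$ full. Since $L(u)\subseteq N_\alpha$, we have
$$L(u)\subseteq U_\alpha\cup L(\pi_{N'_1}(u))\cup\cdots\cup L(\pi_{N'_r}(u)).$$
Each $\pi_{N'_i}(u)$ is either $0$ or lies in some $E_\beta$ with $\beta<\alpha$, and the claim follows. Consequently, $\pi_\alpha(u)=0$ for all but finitely many $\alpha$.

By Lemma \ref{countable}, each $U_\alpha$ has a model $(P^\alpha_v)$ in a ring $k[T_\alpha]$. Take the sets $T_\alpha$ to be disjoint, let $T$ be their union, and define
$$P_u=\sum_\alpha P^\alpha_{\pi_\alpha(u)}k[T].$$
Only finitely many summands are nonzero, so $P_u$ is finitely generated. By Lemma \ref{poly}, it is prime and contracts to $P^\alpha_{\pi_\alpha(u)}$ in $k[T_\alpha]$. Clearly $P_0=0$, and $u\le v$ implies $P_u\subseteq P_v$. Conversely, if $P_u\subseteq P_v$ and $u\in E_\alpha$, then contracting to $k[T_\alpha]$ gives $u=\pi_\alpha(u)\le\pi_\alpha(v)\le v$.

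Now let $T'\subseteq T$ be finite. For each of the finitely many $\alpha$ such that $T'$ meets $T_\alpha$, choose a finite set $F_\alpha\subseteq U_\alpha$ for $T'\cap T_\alpha$ as in Definition \ref{model}. Let $F$ be the union of these sets, and suppose $F\cap L(u)\subseteq L(v)$. Every node of $F_\alpha$ below $\pi_\alpha(u)$ is below $v$, and hence below $\pi_\alpha(v)$. Therefore $P^\alpha_{\pi_\alpha(u)}\cap k[T'\cap T_\alpha]\subseteq P_v$. These ideals generate $P_u\cap k[T']$, by Lemma \ref{poly}.
\end{proof}

We now return to topological spaces and record what we will use.

\begin{thm}\label{base}
Let $X$ satisfy the hypothesis of Theorem \ref{MT}. There are a set $T$ of indeterminates and finitely generated prime ideals $\fq_x$ of $k[T]$, for $x\in X$, such that the following hold:
\begin{enumerate}
\item[1] Every irreducible closed set of dimension at least two has the form $\{x:J\subseteq\fq_x\}$ for some ideal $J$ of $k[T]$.
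\item[2] For every finite $T'\subseteq T$ there is a finite family $\mathcal F$ of closed sets such that $\fq_x\cap k[T']\subseteq\fq_y$ whenever $y$ lies in every member of $\mathcal F$ that contains $x$.
\end{enumerate}
If $X$ is irreducible and $\dim X\le2$, we may take $T=\emptyset$.
\end{thm}

\begin{proof}
Let $E\subseteq U_X$ be the set of irreducible closed sets of dimension at least two, and put $U=\langle E\rangle$. Every node $u$ of $U_X$ contains a point of $X$, so $E\cap L(u)$ is countable. By Lemma \ref{closure}, $U\cap L(u)$ is countable as well. Hence $U$ has a model $(P_u)$, by Theorem \ref{locallycountable}. Put $\fq_x=P_{\pi_U(\{x\})}$.

For $Z\in U$, we have $x\in Z$ if and only if $Z\le\pi_U(\{x\})$, that is, if and only if $P_Z\subseteq\fq_x$. This proves item 1. It also shows that item 2 holds when $\mathcal F$ is the set $F$ of Definition \ref{model}. If $X$ is irreducible and $\dim X\le2$, then $U$ has just one node.
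\end{proof}

\section{Splitting curves at closed points}\label{splitting}

In this section, $X$ satisfies the hypothesis of Theorem \ref{MT}, and $T$ and $\fq_x$ are as in Theorem \ref{base}. Let $V$ consist of $T$ and the following new indeterminates:
\begin{itemize}
\item one indeterminate $z$;
\item an indeterminate $t_C$ for each curve $C$;
\item two indeterminates $r_x,s_x$ for each point $x$; and
\item an indeterminate $a_{C,x}$ for each curve $C$ and each point $x\in C$.
\end{itemize}
Put $A=k[V]$. All rings in this section will be subrings of the field $k(V)$. For $x\in C$, define $b_{C,x}\in k(V)$ by the equation
\begin{equation}\label{split}
t_C=a_{C,x}r_x+b_{C,x}s_x.
\end{equation}

Let $V_x$ be obtained from $V$ by replacing $t_C$ with $b_{C,x}$ for every curve $C$ through $x$. This is an invertible affine change of the variables $t_C$ over the field generated by the other variables, so $V_x$ is algebraically independent. The polynomial ring $A_x=k[V_x]$ contains $A$, and
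\begin{equation}\label{invert}
A_x[1/s_x]=A[1/s_x].
\end{equation}
Define
$$\fm_x=(\fq_x,r_x,s_x)A_x,\qquad R_x=(A_x)_{\fm_x},\qquad \fn_x=\fm_x\cap A.$$
The prime ideal $\fm_x$ is finitely generated, so $R_x$ is a regular Noetherian local ring. This is true no matter how many curves pass through $x$.

The map $A\to A_x/\fm_x$ kills $r_x$, $s_x$, and each $t_C$ with $x\in C$. It sends the remaining members of $V\setminus T$ to independent variables over $k[T]/\fq_x$. Hence
\begin{equation}\label{nx}
\fn_x=\big(\fq_x,\ r_x,\ s_x,\ \{t_C: x\in C\}\big)A.
\end{equation}
In particular, $s_x$ is a unit in $R_y$ for all $y\ne x$, and so $b_{C,x}\in R_y$ for every $y\in X$. Let $B$ be the ring generated over $A$ by all the elements $b_{C,x}$, and put $\fp_x=\fm_xR_x\cap B$. Since $A_x\subseteq B\subseteq R_x$, we have $B_{\fp_x}=R_x$.

We must compare the rings $R_y$ as $y$ varies. The next definition identifies the sets of variables that are unaffected by the splittings made at $y$.

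\begin{defn}
A set $\Sigma\subseteq V$ is transverse to a point $y$ if it contains none of the indeterminates $r_y,s_y,a_{C,y}$, and it contains $t_C$ for at most one curve $C$ through $y$.
\end{defn}

Because distinct curves have finite intersection, \textit{a finite subset of $V$ is transverse to all but finitely many points of $X$.}

\begin{lem}\label{transverse}
Let $\Sigma\subseteq V$ be transverse to $y$.
\begin{enumerate}
\item[1] We have $R_y\cap k(\Sigma)=k[\Sigma]_{\fn_y\cap k[\Sigma]}$.
\item[2] If $P\subseteq\fn_y$ is a prime ideal of $A$ generated by elements of $k[\Sigma]$, then $PA_P\cap R_y=PR_y$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find an algebraically independent set $V'\supseteq\Sigma$ such that $R_y$ is a localization of $k[V']$, together with an element $e\in k[V']$ that is a unit multiple of $s_y$ in $R_y$.

If $\Sigma$ contains no $t_C$ with $y\in C$, take $V'=V_y$ and $e=s_y$. Otherwise, let $C$ be the unique such curve. Let $V'$ be obtained from $V_y$ by replacing $s_y$ with $t_C$, and put $e=t_C-a_{C,y}r_y=b_{C,y}s_y$. By \eqref{split}, $V'$ is algebraically independent and $k[V'][1/b_{C,y}]=A_y[1/b_{C,y}]$. The variable $b_{C,y}$ is a unit in $R_y$, so $V'$ and $e$ are as required. In both cases, when $e$ is written as a polynomial over $k[\Sigma]$ in the variables $V'\setminus\Sigma$, one of its coefficients is $\pm1$.

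\textbf{Item 1:} Apply item 2 of Lemma \ref{poly} to $k[V']$.

\textbf{Item 2:} Put $P_0=P\cap k[\Sigma]$, so that $P=P_0A$. The prime ideal $P_0k[V']$ lies in the maximal ideal of $R_y$, and it does not contain $e$. Hence $PR_y=P_0R_y$ is a prime ideal that does not contain $s_y$. By \eqref{invert}, the local ring $(R_y)_{PR_y}$ is a localization of $A$. It therefore equals $A_{P'}$, where $P'=PR_y\cap A\supseteq P$. Its maximal ideal is generated by $P$, and $P$ is prime, so $P'=P$. Thus $A_P=(R_y)_{PR_y}$, and the maximal ideal of this ring contracts to $PR_y$.
\end{proof}

\begin{thm}\label{homeo}
The map $x\mapsto\fp_x$ is a homeomorphism from $X$ onto a subspace of $\Spec B$.
\end{thm}

\begin{proof}
For $f\in B$, put $Z(f)=\{x:f\in\fp_x\}$. By \eqref{nx}, we have $Z(s_x)=\{x\}$ and $Z(t_C)=C$. In particular, the map is injective. By Theorem \ref{base}, the remaining irreducible closed sets are cut out by ideals of $k[T]$. So every closed subset of $X$ is the preimage of a closed subset of $\Spec B$. It remains to show that each $Z(f)$ is closed.

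Choose a finite set $\Sigma\subseteq V$ with $f\in k(\Sigma)$, and put $T'=\Sigma\cap T$. Take the family $\mathcal F$ given by Theorem \ref{base} for $T'$, and enlarge it by adding the curves $C$ with $t_C\in\Sigma$. For $x\in X$, let $Y_x$ be the intersection of the members of $\mathcal F$ that contain $x$, with $Y_x=X$ if there are none. Then $x\in Y_x$, and only finitely many different closed sets $Y_x$ occur.

We claim that if $x\in Z(f)$ and $\Sigma$ is transverse to $x$, then $Y_x\subseteq Z(f)$. Let $P$ be the prime ideal $(\fn_x\cap k[\Sigma])A$. By item 1 of Lemma \ref{transverse}, we may write $f=g/h$ with $g,h\in k[\Sigma]$ and $h\notin\fn_x$. Since $f\in\fp_x$, we have $g\in\fn_x$. Hence $f\in PA_P$.

By \eqref{nx} and Lemma \ref{poly}, $P$ is generated by $\fq_x\cap k[T']$ and the indeterminates $t_C\in\Sigma$ with $x\in C$. There is at most one such $t_C$. So the generators of $P$ involve only the variables in $T'\cup\{t_C\in\Sigma:x\in C\}$, and this set is transverse to \textit{every} point of $X$. Now let $y\in Y_x$. The choice of $\mathcal F$ gives $P\subseteq\fn_y$. By item 2 of Lemma \ref{transverse},
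$$f\in PA_P\cap R_y=PR_y\subseteq\fm_yR_y.$$
Thus $y\in Z(f)$, and the claim is proved.

Since $\Sigma$ is transverse to all but finitely many points, $Z(f)$ is the union of finitely many sets $Y_x$ and a finite set. It is therefore closed.
\end{proof}

\section{Dense sets of prime ideals in local rings}\label{dense}

We now turn to Theorem \ref{SEQ}. For a countable ring, it follows from a routine diagonal argument. In general there are too many elements to diagonalize against, and we diagonalize against the powers of the maximal ideal instead.

We use the following theorem of Chevalley \cite[Lemma 7]{CHE}. If $(R,\fm)$ is a complete Noetherian local ring and $I_1\supseteq I_2\supseteq\cdots$ are ideals with intersection $J$, then for each $r$ there is an $s$ with $I_s\subseteq J+\fm^r$. It extends easily to arbitrary families.

\begin{lem}\label{chevalley}
Let $(R,\fm)$ be a complete Noetherian local ring, and let $\{J_\lambda\}$ be a family of ideals with intersection $J$. For each $r\in\N$, the intersection of some finite subfamily is contained in $J+\fm^r$.
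\end{lem}

\begin{proof}
Since $R/\fm^s$ is Artinian, there is a finite intersection $I_s$ of members of the family for which $I_s+\fm^s$ is minimal. Minimality gives $I_s\subseteq J_\lambda+\fm^s$ for all $\lambda$. After replacing $I_s$ with $I_1\cap\cdots\cap I_s$, we may assume that these ideals decrease. By Krull's intersection theorem, $\bigcap_sI_s\subseteq\bigcap_s(J_\lambda+\fm^s)=J_\lambda$ for all $\lambda$. So $\bigcap_sI_s=J$, and Chevalley's theorem applies.
\end{proof}

\begin{lem}\label{complete}
Let $(R,\fm)$ be a complete Noetherian local ring, and let $P_1,P_2,\ldots$ be prime ideals of $R$. Suppose $\mathcal U$ is a nonprincipal ultrafilter on $\N$ that contains $\{n:f\notin P_n\}$ for every nonzero $f\in R$. Then there is an infinite set $D\subseteq\N$ such that each nonzero $f\in R$ lies in $P_n$ for only finitely many $n\in D$.
\end{lem}

\begin{proof}
For $G\subseteq\N$, write $I(G)=\bigcap_{n\in G}P_n$, with $I(\emptyset)=R$. Fix $r\in\N$ for the moment. We assign ordinal ranks to certain finite sets $F\subseteq\N$. Give $F$ rank $0$ if $I(F)\subseteq\fm^r$. For $\alpha>0$, give $F$ rank $\alpha$ if it has no smaller rank and
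$$\{n: F\cup\{n\}\text{ has rank less than }\alpha\}\in\mathcal U.$$

For each finite $F$, we define a set $H_r(F)\in\mathcal U$. If $F$ has rank $0$, put $H_r(F)=\N$. If $F$ has rank $\alpha>0$, let $H_r(F)$ be the set displayed above. If $F$ never receives a rank, let $H_r(F)$ be the set of $n$ such that $F\cup\{n\}$ has no rank. This last set is in $\mathcal U$, since otherwise its complement would be in $\mathcal U$ and $F$ would receive a rank.

Call an infinite set $G=\{n_1<n_2<\cdots\}$ \textit{$r$-guided} if $n_{i+1}\in H_r(\{n_1,\ldots,n_i\})$ for all $i\ge0$. If $\emptyset$ has no rank, then no finite initial segment of an $r$-guided set has a rank. If $\emptyset$ has a rank, then the ranks of the initial segments of an $r$-guided set $G$ strictly decrease until they reach $0$, and hence
\begin{equation}\label{guided}
I(G)\subseteq\fm^r\quad\text{for every $r$-guided set }G.
\end{equation}

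We claim that $\emptyset$ has a rank. It suffices to find one $r$-guided set with an initial segment of rank $0$. Let $H^i\in\mathcal U$ be the intersection of the sets $H_r(F)$ with $F\subseteq\{1,\ldots,i\}$, so that $H^1\supseteq H^2\supseteq\cdots$. Call an infinite set $E\subseteq\N$ \textit{thin} if $E\setminus H^i$ is finite for every $i$. Call it \textit{stable} if $I(E')=I(E)$ for every infinite $E'\subseteq E$.

Let $f\ne0$. We can choose $n_1<n_2<\cdots$ with $n_i\in H^i$ and $f\notin P_{n_i}$. Among the infinite subsets $E$ of $\{n_1,n_2,\ldots\}$, choose one for which $I(E)$ is maximal. Then $E$ is thin and stable, and $f\notin I(E)$. Thus the ideals $I(E)$, as $E$ ranges over the thin stable sets, have intersection zero. By Lemma \ref{chevalley}, there are thin stable sets $E_1,\ldots,E_s$ with
$$I(E_1)\cap\cdots\cap I(E_s)\subseteq\fm^r.$$

By thinness, each $H_r(F)$ contains all but finitely many elements of each $E_j$. We can therefore build an $r$-guided set $G$ by taking its successive elements from $E_1,\ldots,E_s$ in rotation. Each $G\cap E_j$ is infinite, so stability gives $I(G)\subseteq I(G\cap E_j)=I(E_j)$. Hence $I(G)\subseteq\fm^r$. By Lemma \ref{chevalley} again, some finite initial segment $F$ of $G$ satisfies $I(F)\subseteq I(G)+\fm^r=\fm^r$. This proves the claim, and so \eqref{guided} holds for every $r$.

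Finally, choose $d_1<d_2<\cdots$ so that $d_i\in H_r(F)$ for all $r\le i$ and all $F\subseteq\{d_1,\ldots,d_{i-1}\}$. Each step involves only finitely many members of $\mathcal U$, so this is possible. Put $D=\{d_1,d_2,\ldots\}$. For each $r$, every infinite subset of $\{d_r,d_{r+1},\ldots\}$ is $r$-guided. If $f$ lies in $P_n$ for infinitely many $n\in D$, then \eqref{guided} shows that $f\in\fm^r$ for all $r$. Therefore $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SEQ}]
Passing to $R/P$, we may assume that $R$ is a domain and $P=0$. Let $\hat R$ be its completion. By Lemma \ref{chevalley} and Krull's intersection theorem, countably many of the ideals $Q\hat R$, with $Q\in\mathcal P$, have the same intersection as all of them. Contracting to $R$, we find a countable subset of $\mathcal P$ with intersection zero. This subset is infinite because $R$ is a domain. List it without repetition as $P_1,P_2,\ldots$.

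For $f\ne0$, put $N_f=\{n:f\notin P_n\}$. We have $N_f\cap N_g=N_{fg}$. Each $N_f$ is infinite, since otherwise a nonzero multiple of $f$ would lie in every $P_n$. Hence some nonprincipal ultrafilter $\mathcal U$ contains all of the sets $N_f$. Choose a prime ideal $\hat P_n$ of $\hat R$ lying over $P_n$ for each $n$, and define
$$Q=\big\{g\in\hat R:\{n:g\in\hat P_n\}\in\mathcal U\big\}.$$
Then $Q$ is a prime ideal and $Q\cap R=0$. Since $Q$ is finitely generated, the set $\{n:Q\subseteq\hat P_n\}$ belongs to $\mathcal U$. Discard all other indices, restrict $\mathcal U$ accordingly, and renumber. Lemma \ref{complete} now applies to the ring $\hat R/Q$ and the prime ideals $\hat P_n/Q$. As $R$ embeds in $\hat R/Q$ and $\hat P_n/Q$ contracts to $P_n$, the set $\mathcal P'=\{P_n:n\in D\}$ has the required property.
\end{proof}

\section{Proof of Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{MT}]
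We use the notation of section \ref{splitting}. Let $B_0$ be the $k$-algebra generated by $V\setminus\{z\}$ and the elements $b_{C,x}$, so that $B=B_0[z]$. The generators of $\fm_x$ do not involve $z$. Hence $R_x^0=R_x\cap k(V\setminus\{z\})$ is a local ring containing $B_0$, and $R_x$ is the localization of $R_x^0[z]$ at the extension of its maximal ideal. It follows that a polynomial in $B_0[z]$ lies in $\fp_x$ exactly when its coefficients do. That is, $\fp_x$ is extended from $B_0$.

Put $S=B\setminus\bigcup_x\fp_x$ and $R=S^{-1}B$. By Theorem \ref{homeo} and Lemma \ref{nagata}, the map $x\mapsto M_x=\fp_xR$ is a homeomorphism from $X$ onto $\Max R$. Moreover $R_{M_x}=R_x$, so $R=\bigcap_xR_x$, and each of these local rings is regular.

It remains to show that $R$ is Noetherian. By Cohen's theorem, it suffices to show that each prime ideal $Q$ of $R$ is finitely generated. For this, it is enough to find a finitely generated ideal $J\subseteq Q$ such that $JR_y=QR_y$ for all but finitely many $y$. Indeed, at each exceptional $y$ the ideal $QR_y$ is generated by finitely many elements of $Q$. Adding these elements to $J$ gives a finitely generated ideal that agrees with $Q$ at every maximal ideal.

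Choose $x$ with $Q\subseteq M_x$. If $s_x\in Q$, take $J=s_xR$. For $y\ne x$, both $JR_y$ and $QR_y$ are then the unit ideal.

Suppose $s_x\notin Q$. Then $R_Q$ is a localization of $R_x$ in which $s_x$ is a unit. By \eqref{invert}, we have $R_Q=A_P$, where $P=Q\cap A$. This local ring is Noetherian, so $P$ has finite height. By Lemma \ref{poly}, $P$ is generated by finitely many elements, and these lie in $k[\Sigma]$ for some finite $\Sigma\subseteq V$. Take $J=PR$. Let $y$ be any point to which $\Sigma$ is transverse; this excludes only finitely many points. If $P\not\subseteq\fn_y$, then $JR_y=QR_y=R_y$. If $P\subseteq\fn_y$, then Lemma \ref{transverse} gives
$$Q\subseteq QR_Q\cap R_y=PA_P\cap R_y=PR_y,$$
and again $JR_y=QR_y$. Thus $R$ is Noetherian.

For the last assertion, note that a nonempty Noetherian $T_1$ space of dimension at most two is a $W$-space. Its irreducible closed sets of dimension two are irreducible components, so there are only finitely many of them.
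\end{proof}

When $X$ is irreducible and $\dim X\le2$, we may take $T=\emptyset$, and then $R$ has Krull dimension two. When $X$ has only countably many closed sets, the construction uses countably many indeterminates and $R$ is countable, so we recover the theorem of \cite{WW}.

We now construct the counterexample. A family of infinite subsets of $\N$ is \textit{almost disjoint} if any two distinct members have finite intersection. By Zorn's lemma, a partition of $\N$ into infinitely many infinite sets extends to a maximal almost disjoint family $\mathcal A$. Maximality means that every infinite subset of $\N$ has infinite intersection with some member of $\mathcal A$.

\begin{proof}[Proof of Theorem \ref{CE}]
Let $X=\{*\}\cup(\N\times\N)$. For $n\in\N$ and $E\in\mathcal A$, put
$$C_n=\{*\}\cup(\{n\}\times\N),\qquad S_E=\bigcup_{n\in E}C_n.$$
Call the singletons, the sets $C_n$, and the sets $S_E$ \textit{basic}. Declare the closed sets to be $X$ and the finite unions of basic sets, including the empty union.

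We check that this makes $X$ a $W$-space. A basic set that does not contain $C_n$ meets it in at most one point. By almost disjointness, a basic set that does not contain $S_E$ meets it in a finite union of points and sets $C_n$. So the closed sets are stable under finite intersections. It also follows that a basic set contained in a finite union of basic sets is contained in one of them. Since $\mathcal A$ is infinite, $X$ is not a finite union of basic sets.

Each proper closed set is thus the union of its finitely many maximal basic subsets. Record how many of these are sets $S_E$, how many are sets $C_n$, and how many are singletons. This triple decreases lexicographically when we pass to a smaller closed set. Hence the closed sets satisfy the descending chain condition, and they form a Noetherian $T_1$ topology. The irreducible closed sets are $X$ and the basic sets. So $X$ is a $W$-space of dimension three.

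Suppose that $x\mapsto\fp_x$ is a homeomorphism from $X$ onto a subspace of $\Spec R$, where $R$ is Noetherian. For a closed set $Z\subseteq X$, put $I(Z)=\bigcap_{x\in Z}\fp_x$. Then $Z=\{x:I(Z)\subseteq\fp_x\}$, and $I(Z)$ is prime when $Z$ is irreducible. Put $P=I(X)$ and $P_n=I(C_n)$. The prime ideals $P_n$ are distinct and properly contain $P$. Their intersection is $P$, because the sets $C_n$ cover $X$. They all lie in $\fp_*$, because $*\in C_n$ for every $n$.

We may therefore apply Theorem \ref{SEQ} in the local ring $R_{\fp_*}$. It gives an infinite set $D\subseteq\N$ such that each element of $R\setminus P$ lies in $P_n$ for only finitely many $n\in D$. Choose $E\in\mathcal A$ with $E\cap D$ infinite. Since $S_E\ne X$, there is an element $f\in I(S_E)\setminus P$. But $f\in P_n$ for every $n\in E$, and this is a contradiction.

This proves the theorem for $d=3$. For $d>3$, take the disjoint union of $X$ and $\Max k[x_1,\ldots,x_d]$.
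\end{proof}

The two constructions together show that Theorem \ref{SEQ} requires the ring to be local. Give $\N$ the topology whose proper closed sets are the finite unions of points and members of $\mathcal A$. This is an irreducible $W$-space of dimension two. By Theorem \ref{MT}, it is $\Max R$ for a two-dimensional regular domain $R$, and the maximal ideals of $R$ have intersection zero. Nevertheless, every infinite set of maximal ideals of $R$ has an infinite subset with nonzero intersection. By Theorem \ref{SEQ}, the space $\Spec R$ cannot be embedded in the spectrum of any Noetherian local ring.

The space in Theorem \ref{CE} has at most $2^{\aleph_0}$ closed sets. Hence the countability hypothesis in Theorem \ref{MT} cannot be relaxed to the bound $2^{\aleph_0}$, nor, under the continuum hypothesis, to the bound $\aleph_1$. We do not know whether a counterexample with $\aleph_1$ closed sets can be constructed in ZFC, and we do not have a complete description of the maximal ideal spaces of dimension three or more.

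\end{document}
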